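\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of the Residual Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the residual prophet inequality problem ($k$-RPI) of Correa, Perez-Salazar, Pizarro and Ziliotto, the $k$ largest of $n$ independent nonnegative values are deleted, and a gambler selects one of the others online. Their main theorem states that a gambler who sees the index of each arrival can earn a $1/(k+2)$ fraction of the expected $(k+1)$-th largest value. We derive this theorem in a few lines from one pointwise inequality. We then show, by exchanging one value with its sample, that their single-sample algorithm attains the same fraction in every tail probability. Both proofs are self-contained, and both hold for every arrival order and every choice of the $k$ deleted values. We also give short proofs of their $1/(2k+2)$ guarantee when indices are hidden, and of the optimality of $1/(k+2)$.
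\end{abstract}

\section{Introduction}

A prophet inequality compares a gambler, who inspects independent nonnegative values $X_1,\dots,X_n$ one at a time and can keep only the value at which he stops, with a prophet, who takes the largest. The gambler can always secure half of the prophet's expected reward \citep{KS77}. A fixed threshold is enough for this \citep{SC84}, and the threshold can be computed from one sample of each distribution \citep{RWW20}.

\citet{CPPZ25} asked what happens when the best options are taken before the gambler arrives. In their \emph{residual prophet inequality} problem ($k$-RPI), the $k$ largest values are deleted, so the prophet earns the $(k+1)$-th largest value $X_{(k+1)}$. The gambler is told the index of each arrival in the \emph{full-information} (FI) model, but not in the \emph{no-information} (NI) model. Their main theorem gives the competitive ratio $1/(k+2)$ in the FI model, which is optimal.

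Deletion makes the surviving values dependent, and the original proof handles this dependence by explicit computation. It sorts the $n$ values together with $n$ samples, finds the law of the position of $X_{(k+1)}$ in that list, and bounds selection probabilities according to whether a position is ``blocked'' or ``ill-paired''. This takes two propositions and six lemmas. We show that none of these computations is needed. The following example contains the idea.

\begin{example}\label{ex}
Let $k=1$ and suppose that the values are $2,4,7,9$, so that $9$ is deleted. Consider accepting the first value strictly above a threshold. In any arrival order, the threshold $1$ earns at least $2$, the threshold $2$ earns at least $4$, and the threshold $4$ earns $7$. Thus thresholds placed at the values themselves, together with one lower threshold, account for all the surviving values, including the prophet's. The gambler cannot place his threshold at $X_j$, which he does not know in advance. But if he ignores index $j$, then an independent copy of $X_j$ gives the same guarantee in expectation.
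\end{example}

\subsection{Results and technical contributions}

The competitive ratios below are all due to \citet{CPPZ25}, as are the two single-sample algorithms and the form of the hard instance. Our contribution is the proofs, together with the algorithm of Definition~\ref{def:known}.

\paragraph{Main Result [Lower bound on competitive ratio]}
We prove the $1/(k+2)$ guarantee in two independent ways, and either one establishes the main theorem. Section~\ref{sec:known} turns Example~\ref{ex} into an algorithm for known distributions, whose analysis is one pointwise inequality followed by an expectation. Section~\ref{sec:sample} analyzes the original algorithm, and so also recovers the fact that the $k+1$ largest entries of a single sample suffice. That proof splits the event $\{X_{(k+1)}>t\}$ into three cases. Two are immediate, and the third is settled by exchanging one value with its sample. In both proofs an adversary who sees all the randomness may choose the arrival order and the $k$ deleted values, the benchmark still being $\EE(X_{(k+1)})$.

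\paragraph{Tightness [Upper bound on competitive ratio]}
In Section~\ref{sec:upper} we rescale the original hard instance so that every strategy earns at most $1$, while the prophet's expected reward tends to $k+2$.

\paragraph{Additional result [NI model]}
The same exchange gives the $1/(2k+2)$ guarantee for the NI model in one paragraph (Section~\ref{sec:NI}).

\subsection{Related Literature}

The closest work is \citet{CPPZ25}, which contains the only earlier proof that we know for $k\ge1$. It builds on \citet{RWW20}, who treat $k=0$ by drawing two numbers from each distribution and letting a coin decide which is the sample. This symmetry between samples and values already appears in \citet{AKW14}. Our exchange uses the same symmetry, one index at a time and without conditioning on the pairs.

For $k=0$, the single-sample theorem has several short proofs. \citet{Ezra24} compares the tail probabilities of the gambler and the prophet, distinguishing whether the threshold lies above or below the level considered. Section~\ref{sec:sample} follows this plan. His estimates come from integrating against the distribution of the maximum, a step that we replace by the exchange. Other proofs for $k=0$ are given by \citet{CFJ26}, through a differential equation, and by \citet{Zhang26}, through a decomposition into threshold and surplus.

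The level $\EE(X_{(k+1)})/(k+2)$ in Section~\ref{sec:known} is modeled on the classical threshold $\EE(\max_jX_j)/2$ (see \citealp{KW12}), which also equals the reward that it guarantees. Thresholds built from expected order statistics are used by \citet{EFK21}, in a model where the gambler's competitors act online.

\section{Model}\label{sec:model}

Fix $0\le k\le n-1$. The \emph{values} $X_1,\dots,X_n$ are independent and nonnegative, with distributions $F_1,\dots,F_n$ and order statistics $X_{(1)}\ge\dots\ge X_{(n)}$. The $k$ largest are deleted. The others are shown one at a time, with their indices (FI) or without them (NI), and the gambler may accept one at the moment it is shown. We write $\ALG$ for the accepted value, with $\ALG=0$ if there is none. An algorithm has \emph{competitive ratio} $\gamma$ if $\EE(\ALG)\ge\gamma\,\EE(X_{(k+1)})$ on every instance.

The distributions may have atoms. To break ties, the gambler gives every value and every sample an independent uniform label in $[0,1]$, and orders equal numbers by their labels. In the analysis the deleted values carry labels too, and a label always moves with its number. Comparisons with a constant ignore labels. Thus, almost surely, no two values or samples are tied.

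All our algorithms are mixtures of the following rules. For a threshold $s$ and $j\in\{0,1,\dots,n\}$, call $X_l$ \emph{eligible} if $X_l>s$ and $l\ne j$. The rule $T_j(s)$ accepts the first eligible value shown. The rule $T_0(s)$ ignores no index, so it is also available in the NI model. Define
\[
R_j(s)=
\begin{cases}
\text{the smallest eligible value} & \text{if at least $k+1$ of $X_1,\dots,X_n$ are eligible,}\\
0 & \text{otherwise.}
\end{cases}
\]
If $k+1$ values are eligible, then one of them survives. Hence \emph{$T_j(s)$ always earns at least $R_j(s)$}, whichever $k$ values are deleted and in whatever order the rest arrive. This is the only fact about deletion and order used in Section~\ref{sec:lower}.

\section{Lower bound on competitive ratio}\label{sec:lower}

The first statement is the main theorem of \citet{CPPZ25}. The other two give the guarantees of their single-sample algorithms in terms of tail probabilities. Integrating over $t$ yields the competitive ratios.

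\begin{theorem}\label{thm:main}
In the FI model of $k$-RPI, the competitive ratio $1/(k+2)$ is achievable.
\end{theorem}

\begin{theorem}\label{thm:sample}
The single-sample FI algorithm of Definition~\ref{def:sample} satisfies
\[
\PP(\ALG>t)\ge\frac{1}{k+2}\,\PP(X_{(k+1)}>t)\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{theorem}\label{thm:NI}
The single-sample NI algorithm of Definition~\ref{def:sample} satisfies the same inequality with $1/(2k+2)$ in place of $1/(k+2)$.
\end{theorem}

\begin{definition}[Known distributions]\label{def:known}
Given a constant $v\ge0$, let $p_j=\PP(X_j>v)$ and $\mu=p_1+\dots+p_n$. With probability $1/(1+\mu)$, play $T_0(v)$. For each $j\ge1$, with probability $p_j/(1+\mu)$, draw an independent sample $s$ from $F_j$ conditioned on $s>v$, and play $T_j(s)$.
\end{definition}

\begin{definition}[Single sample; \citealp{CPPZ25}]\label{def:sample}
Draw independent samples $S_j\sim F_j$. Let $S_{(i)}$ be the $i$-th largest sample and let $J_i$ be its index.
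\begin{itemize}
\item For $1\le i\le k$, let \emph{rule $i$} be $T_{J_i}(S_{(i)})$, and let \emph{rule $k+1$} be $T_0(S_{(k+1)})$. The FI algorithm plays rule $k+1$ with probability $2/(k+2)$ and each other rule with probability $1/(k+2)$.
\item The NI algorithm plays $T_0(S_{(i)})$, where $i$ is uniform in $\{1,\dots,k+1\}$.
\end{itemize}
\end{definition}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:known}

Run the algorithm of Definition~\ref{def:known} with $v=\EE(X_{(k+1)})/(k+2)$.\footnote{If $\EE(X_{(k+1)})=\infty$, take $v=0$. Then \eqref{eq:W} and \eqref{eq:pointwise} give $\EE(\ALG)=\infty$.} The function $R_j(\cdot)$ depends only on the values other than $X_j$. So, when taking expectations, we may use $X_j$ itself in place of the sample from $F_j$:
\begin{equation}\label{eq:W}
(1+\mu)\,\EE(\ALG)\ge\EE(W),\qquad\text{where}\quad W=R_0(v)+\sum_{j=1}^n R_j(X_j)\,\one_{\{X_j>v\}}.
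\end{equation}
Let $N$ be the number of values above $v$, so that $\EE(N)=\mu$. We claim that
\begin{equation}\label{eq:pointwise}
W\ge X_{(k+1)}+(N-k-1)\,v.
\end{equation}
If $N\le k$, then $X_{(k+1)}\le v$ and the right side is at most $0$. If $N\ge k+1$, then $R_0(v)=X_{(N)}$, and $R_j(X_j)=X_{(m-1)}$ whenever $X_j=X_{(m)}$ with $k+2\le m\le N$. Hence $W\ge X_{(k+1)}+\dots+X_{(N)}$. Each of these terms exceeds $v$, which proves \eqref{eq:pointwise}. Taking expectations,
\[
(1+\mu)\,\EE(\ALG)\ge(k+2)v+(\mu-k-1)v=(1+\mu)\,v,
\]
so $\EE(\ALG)\ge v$. \qed

\subsection{Proof of Theorem~\ref{thm:sample}}\label{sec:sample}

Write $\tau=S_{(k+1)}$. Rule $i$ earns at least $A_i$, where $A_i=R_{J_i}(S_{(i)})$ for $i\le k$ and $A_{k+1}=R_0(\tau)$. Fix $t\ge0$ and set
\[
a_i=\PP(A_i>t,\ S_{(i)}\le t),\qquad b=\PP(A_{k+1}>t,\ \tau>t).
\]
By the definition of the algorithm,
\[
(k+2)\,\PP(\ALG>t)\ \ge\ a_1+\dots+a_k+2(a_{k+1}+b)\ =\ 2b+a_{k+1}+\sum_{i=1}^{k+1}a_i .
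\]
We split the event $\{X_{(k+1)}>t\}$, on which at least $k+1$ values exceed $t$, into three cases. It suffices to bound their probabilities by the three terms on the right.

\medskip
\noindent\textbf{Case 1: $\tau>t$.} The variables $X_{(k+1)}$ and $\tau$ are independent, identically distributed and not tied. So this case has probability $2\,\PP(X_{(k+1)}>\tau>t)$. This is at most $2b$, because $X_{(k+1)}>\tau$ implies $A_{k+1}>\tau$.

\medskip
\noindent\textbf{Case 2: $\tau\le t$ and no value lies in $(\tau,t]$.} The values eligible for rule $k+1$ are exactly those above $t$, so $A_{k+1}>t$. This case has probability at most $a_{k+1}$.

\medskip
\noindent\textbf{Case 3: $\tau\le t$ and some value lies in $(\tau,t]$.} Let $B_j$ be the part of this case in which the largest such value is $X_j$. Take an outcome in $B_j$ and exchange $X_j$ with $S_j$, marking the new outcome by primes. Since $X_j>\tau$, at most $k$ of the old samples exceed $X_j$. So the new sample $S'_j=X_j$ has some rank $i\le k+1$, and it is now the threshold of rule $i$.

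The new value $X'_j$ is not eligible for this rule. If $i\le k$, the rule ignores index $j$. If $i=k+1$, then $k$ old samples other than $S_j$ already exceed $X_j$, which forces $X'_j=S_j<X_j$. The other values are unchanged. By the choice of $j$, those above the threshold $X_j$ are exactly those above $t$, and there are at least $k+1$ of them. Thus $A'_i>t$, $S'_{(i)}\le t$ and $J'_i=j$.

For each fixed $j$, the exchange preserves the joint law of the values and samples. Therefore
\[
\PP(B_j)\le\sum_{i=1}^{k+1}\PP(A_i>t,\ S_{(i)}\le t,\ J_i=j).
\]
Summing over $j$ shows that this case has probability at most $\sum_{i=1}^{k+1}a_i$. \qed

\subsection{Proof of Theorem~\ref{thm:NI}}\label{sec:NI}

Keep $\tau$, $t$ and $b$ as above, and let $c=\sum_{i=1}^{k+1}\PP(R_0(S_{(i)})>t,\ S_{(i)}\le t)$. Then $(k+1)\,\PP(\ALG>t)\ge b+c$. By Case~1, it suffices to show that the event $G=\{X_{(k+1)}>t\ge\tau\}$ has probability at most $2c$. On $G$, let $w$ be the largest value or sample that is at most $t$. If $w$ is a sample, then $w=S_{(i)}$ for some $i\le k+1$ and no value lies in $(w,t]$, so $R_0(S_{(i)})>t$. This part of $G$ has probability at most $c$. If $w=X_j$, exchange $X_j$ with $S_j$. The number of values above $t$ does not decrease, and the number of samples above $t$ does not increase, so $G$ still holds. Hence $\PP(G,\ w=X_j)\le\PP(G,\ w=S_j)$ for each $j$, and $\PP(G)\le2c$. \qed

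\section{Upper bound on competitive ratio}\label{sec:upper}

For completeness we show that the constant in Theorem~\ref{thm:main} cannot be improved. The instance is that of \citet[Theorem~3]{CPPZ25}, with the values rescaled.

\begin{theorem}\label{thm:upper}
In either information model, no algorithm for $k$-RPI has a competitive ratio above $1/(k+2)$, even when $n=2(k+1)$.
\end{theorem}

\begin{proof}
Fix $\varepsilon\in(0,1)$. Let $Z_1,\dots,Z_{k+1}$ be independent Bernoulli variables of mean $\varepsilon$, and let $Y$ be their sum. Set $d_m=1/\PP(Y\ge m)$, so that $d_0<d_1<\dots<d_{k+1}$. The values, in order of arrival, are
\[
d_0,\ d_1,\ \dots,\ d_k,\ d_{k+1}Z_1,\ \dots,\ d_{k+1}Z_{k+1}.
\]
After the $k$ largest are deleted, the gambler is shown $d_0,\dots,d_Y$, followed only by zeros. In particular,
\[
\EE(X_{(k+1)})=\EE(d_Y)=\sum_{m=0}^{k+1}\frac{\PP(Y=m)}{\PP(Y\ge m)}\longrightarrow k+2\qquad\text{as }\varepsilon\to0.
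\]
Now take any FI algorithm and fix its internal randomness. For $m\le k$, the history at which $d_m$ is offered is always the same, indices included. Let $m\le k$ be the first index for which the algorithm would accept $d_m$, and let $m=k+1$ if there is none. The reward is at most $d_m\one_{\{Y\ge m\}}$, which has expectation $1$. So $\EE(\ALG)\le1$ for every FI algorithm, and hence for every NI algorithm.
\end{proof}

\section{Conclusion and Final Remarks}

Both proofs of the $1/(k+2)$ guarantee rest on one observation: a value that would stop the gambler too early becomes a good threshold once it is replaced by a sample from the same distribution. Indices are needed only to ignore the variable that supplied the threshold.

This is also why the argument does not give $1/(k+2)$ in the NI model. \citet{CPPZ25} ask whether a pure threshold strategy can reach that ratio, and we do not settle this question. Nor do we revisit their separate results for identically distributed values.

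\end{document}
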